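\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\aslt}{\widehat{\mathfrak{sl}}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\FP}{FPdim}

\title[Commutants of nilpotent currents]{Commutants of nilpotent currents and cosets by effective minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commutant of a nilpotent current in a strongly rational vertex operator algebra is shown to have modular characters, which are those of a coset by an effective minimal model.
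The Hecke images $T_{13}$ of $\mathcal{M}(2,7)$ and $T_{10}$ of $\mathcal{M}(2,11)$ are then realized by intermediate affine vertex algebras inside $L_1(E_8)$, and as the full sets of irreducible Ramond characters of $C_2$-cofinite, $\Z_2$-rational vertex operator algebras.
\end{abstract}

\maketitle

\section{Introduction}

The {\it effective minimal model} of type $(2,u)$, where $u=2n+3$ and $n\geq 1$, is the vector $\chi=(\chi_0,\ldots,\chi_n)$ of the Andrews--Gordon products
\[
\chi_r(\tau)=q^{a_r}\prod_{\substack{k>0\\ k\not\equiv 0,\pm(n+1-r)\ (\mathrm{mod}\ u)}}\frac{1}{1-q^k},
\qquad a_r=\frac{(2r+1)^2}{8u}-\frac1{24}.
\]
Its entries are the irreducible characters of the Virasoro minimal model $\mathcal{M}(2,u)$, and it transforms under $SL_2(\Z)$ by a unitary representation $\rho$.
The word ``effective'' means that $\chi_0=q^{-\tilde c/24}(1+q+\cdots)$, with $\tilde c=2n/u$, is treated as the vacuum character, although the true vacuum character is $\chi_n$.

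Some character vectors behave like the coset of a unitary theory by $\chi$.
The first was found by Mathur, Mukhi and Sen \cite{MMS}.
It has central charge $38/5$ and $190$ currents, and its scalar product with the Rogers--Ramanujan functions is the character $j(\tau)^{1/3}$ of the affine vertex operator algebra (VOA) $L_1(E_8)$.
Its Verlinde coefficients are not all non-negative.
Kawasetsu explained it in two ways: by the {\it intermediate vertex subalgebra} $V_{E_{7+1/2}}\subset L_1(E_8)$ \cite{Kaw1}, and by the Ramond twisted modules of the $\mathcal{W}$-algebra $\mathcal{W}_{-5}(E_8,f_\theta)$ \cite{Kaw2}.
Related examples along the Deligne series are studied in \cite{LSW,CGGK}.

Harvey and Wu \cite{HW} defined Hecke operators $T_p$ on character vectors and identified this example as $T_{19}\chi$.
Duan, Lee and Sun \cite{DLS} interpreted many other Hecke images as cosets at the level of characters.
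For $T_p\chi$ to be the coset of $L_1(E_8)$ by $\chi$, one asks that $u\mid p+1$ and $(p+1)\tilde c=8$.
These conditions have exactly three solutions:
\[
(u,p)=(5,19),\quad (7,13),\quad (11,10).
\]
The second has central charge $52/7$ and $156$ currents.
It is known as $(X_1)_1$, after a point $X_1$ of Vogel's plane which is not a simple Lie algebra \cite{Mk}, and it occurs in the monodromy traces of Argyres--Douglas theories \cite{KS}.
The third occurs in half-indices of three-dimensional theories, and its vertex algebraic realization is left open in \cite[\S 3.6]{Y}.
To our knowledge, neither of the two has been realized by a vertex algebra.

In this paper, we construct cosets by effective minimal models in general, and we realize these two vectors.
The coset is the {\it commutant of a single nilpotent current}.

Let $V$ be a strongly rational VOA of central charge $c$, with Zhu's representation $\rho_V$ of $SL_2(\Z)$.
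Let $(e,h,f)$ be an $\slt$-triple in $V_1$.
By \cite{DM}, it generates a simple affine VOA $L_n(\slt)$ of some positive integral level $n$.
Set $u=2n+3$.
For a $V$-module $M$ and $0\leq r\leq n+1$, set
\[
M^e=\{v\in M\mid e_mv=0\ (m\geq 0)\},\qquad
M^{(r)}=\{v\in M^e\mid e_{-1}^{\,n+1-r}v=0\}.
\]
Then $V^e$ is the commutant of the field $e(z)$, and each $M^{(r)}$ is a $V^e$-module.
Since $e(z)^{n+1}=0$, we have $M^{(0)}=M^e$.
Set
\[
b_r^M(\tau)=q^{-c/24-a_r}\tr_{M^{(r)}}q^{L_0}\qquad(0\leq r\leq n).
\]

Let $\cS$ be the $\beta\gamma$-system with generators of weight $1/2$.
It contains $L_{-1/2}(\slt)$.
Let
\[
W=(V\otimes\cS)^{\slt[t]}=W^0\oplus W^1
\]
be the commutant of the diagonal currents, where $W^0$ and $W^1$ have weights in $\Z$ and $\frac12+\Z$.
A {\it Ramond module} of $W$ is a module twisted by the automorphism $\iota=\exp(2\pi\ii L_0)$.

\begin{thm}\label{thm:general}
Let $M$ run over the irreducible $V$-modules.
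\begin{enumerate}
\item The functions $b_r^M$ form a vector-valued modular function with representation $\rho_V\otimes\bar\rho$, holomorphic on the upper half-plane, and
\[
\ch_M(\tau)=\sum_{r=0}^n\chi_r(\tau)\,b_r^M(\tau).
\]
\item $W$ is a simple VOA of central charge $c-4+12/u$, and $b_r^M$ is the character of a Ramond module $W_r(M)$.
If the commutant of $L_n(\slt)$ in $V$ is strongly rational, then so is $W^0$.
\end{enumerate}
\end{thm}

Now let $\g=E_8$ and $V=L_1(\g)$.
We consider the following nilpotent elements, where $\g^e$ and $\g^\natural$ are the centralizers of $e$ and of the triple.
\[
\begin{array}{c|c|c|c|c|c}
\text{type of } e&n&u&p&\g^\natural&\dim\g^e\\ \hline
A_1&1&5&19&E_7&190\\
2A_1&2&7&13&B_6&156\\
4A_1&4&11&10&C_4&120
\end{array}
\]

\begin{thm}\label{thm:e8}
In each of these three cases, the following hold.
\begin{enumerate}
\item $(b_0^V,\ldots,b_n^V)=T_p\chi$.
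\item $V^e$ is generated by its weight one space $\g^e$.
Hence it is a quotient of the universal affine vertex algebra of the non-reductive Lie algebra $\g^e$.
\item $W$ is $C_2$-cofinite and $\Z_2$-rational, and $W_0(V),\ldots,W_n(V)$ is a complete list of its inequivalent irreducible Ramond modules.
\end{enumerate}
\end{thm}

Here, $\Z_2$-rational means that both the untwisted modules and the Ramond modules are completely reducible, with finitely many irreducibles.
The first row recovers the results of \cite{Kaw1,Kaw2} for $E_8$.
The other two rows give the realizations asked for above.
The half-integral weights cannot be avoided (Remark \ref{rem:nogo}).

The main step is a formula for the character of $M^{(r)}$ (Lemma \ref{lem:key}).
It says that the $b_r^M$ are the theta coefficients of the two-variable character of $M$ multiplied by the quintuple product.
We derive it from the semi-infinite monomial bases of Feigin--Stoyanovsky and Primc \cite{SF,P}.

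Several ingredients have close precedents.
The commutant $V^e$ for $V=L_1(\slt)$ is studied in \cite{Kaw3}.
For irreducible $\aslt$-modules, Lemma \ref{lem:key} is a $q$-series identity of the kind studied in \cite{Wa,BMSW}, and we claim no novelty for it as a series identity.
The bilinear relation between branching functions and minimal model characters is the character form of the Urod embedding \cite{BFL,ACF}.
The use of a $\frac12\Z_+$-graded simple current extension to obtain $\Z_2$-rationality follows \cite{Kaw2}.
The minimal model $\mathcal{M}(3,5)$ used there is replaced by a coset whose rationality is due to Creutzig and Linshaw \cite{CL}.

In section 2, we prove the two theorems, assuming two lemmas on integrable $\aslt$-modules.
In section 3, we prove these lemmas.
Section 4 contains remarks.
Section 5 (Appendix A) collects the facts on extensions of VOAs that we use.

\subsection*{Notations.}
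We write $\Z_+$ for the non-negative integers, $q=\exp(2\pi\ii\tau)$, $(y)_\infty=\prod_{k\geq0}(1-yq^k)$ and $(q)_d=\prod_{k=1}^d(1-q^k)$.
The symbol $[z^r]$ extracts the coefficient of $z^r$.
A {\it strongly rational} VOA is a simple, self-dual, rational, $C_2$-cofinite, $\Z_+$-graded VOA of CFT-type.
Characters $\ch$ include the factor $q^{-c/24}$.

\section{Commutants of nilpotent currents}

\subsection{Preliminaries}

Let $L(j)$, $0\leq j\leq n$, be the irreducible integrable $\aslt$-module of level $n$ whose highest weight vector has $h_0$-eigenvalue $j$.
Set $\kappa=n+2$.
The lowest conformal weight of $L(j)$ is $\Delta_j=j(j+2)/4\kappa$.
Put $D(z)=(z^{-2})_\infty(qz^2)_\infty(q)_\infty$.
The Weyl--Kac formula reads
\begin{equation}\label{eq:wk}
R_j(z):=D(z)\tr_{L(j)}z^{h_0}q^{L_0}
=\sum_{k\equiv\pm(j+1)\ (\mathrm{mod}\ 2\kappa)}\pm\, q^{(k^2-1)/4\kappa}z^{k-1}.
\end{equation}
Every $V$-module is a direct sum of modules $L(j)$, with shifted gradings.

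We also put
\[
\Pi(z,x)=\frac1{(x/z)_\infty(xqz)_\infty}
=\sum_{k,l\geq0}\frac{x^{k+l}z^{l-k}q^l}{(q)_k(q)_l}.
\]
Each coefficient of $q$ in $[z^r]R_j(z)\Pi(z,x)$ is a polynomial in $x$, so we may set $x=1$ in this series.

Let $z=\exp(2\pi\ii\zeta)$. For $0\leq r\leq n$, set
\[
\Theta_r(\tau,\zeta)=\sum_{m\in\Z}(-1)^mq^{(2r+1+2um)^2/8u}
\bigl(z^{r+\frac12+um}+z^{-r-\frac12-um}\bigr).
\]
These functions form a basis of the even entire functions of $\zeta$ such that
\begin{equation}\label{eq:elliptic}
\Theta(\zeta+1)=-\Theta(\zeta),\qquad \Theta(\zeta+\tau)=-q^{-u/2}z^{-u}\Theta(\zeta).
\end{equation}
The triple product identity gives $\Theta_r(\tau,0)=2\eta(\tau)\chi_r(\tau)$.
Poisson summation gives
\begin{equation}\label{eq:thetaS}
\Theta_r(-1/\tau,\zeta/\tau)=\sqrt{-\ii\tau}\,\exp(\pi\ii u\zeta^2/\tau)\sum_s S_{rs}\Theta_s(\tau,\zeta).
\end{equation}
Here $S$ is the $S$-matrix of $\chi$, which is real, symmetric and orthogonal.
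Let $Q$ be the function $\Theta_0$ for $u=3$.
It satisfies (\ref{eq:elliptic}) and (\ref{eq:thetaS}) with $u=3$ and $S=1$, and $Q(\tau,0)=2\eta(\tau)$.
The quintuple product identity is
\begin{equation}\label{eq:quintuple}
Q(\tau,\zeta)=q^{1/24}z^{1/2}D(z)\Pi(z,1).
\end{equation}

\begin{prop}[\cite{Mi,KM}]\label{prop:jacobi}
For irreducible $V$-modules $M$, the series $Z_M(\tau,\zeta)=\tr_Mz^{h_0}q^{L_0-c/24}$ converge to holomorphic functions for $\mathrm{Im}\,\tau>0$, $\zeta\in\mathbb{C}$, and
\[
Z_M(-1/\tau,\zeta/\tau)=\exp(2\pi\ii n\zeta^2/\tau)\sum_{M'}S^V_{MM'}Z_{M'}(\tau,\zeta),
\]
where $S^V$ is the $S$-matrix of $V$.
\end{prop}

The VOA $\cS$ has central charge $-1$.
It is the sum of the irreducible $\aslt$-modules of level $-1/2$ with highest weights $0$ and $1$.
Let $\cS^R$ be the irreducible Ramond module of $\cS$ with
\begin{equation}\label{eq:ramond}
\tr_{\cS^R}z^{h_0}q^{L_0}=z^{-1/2}q^{-1/8}\Pi(z,1).
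\end{equation}
It is the sum of the irreducible modules with highest weights $-1/2$ and $-3/2$.
These four highest weights are admissible.

\begin{prop}[\cite{KW1,KW2}]\label{prop:kw}
The modules $L(j)\otimes\cS$ and $L(j)\otimes\cS^R$ are direct sums of irreducible admissible highest weight modules of level $n-1/2$.
In the second one, the highest weights have the form $r-1/2$ with $r\in\Z$, $-n-1\leq r\leq n$.
The character of the summand of highest weight $r-1/2$, multiplied by $D(z)$, has one term $\pm z^{s-1/2}q^{*}$ for each integer $s$ congruent to $r$ or $2n+2-r$ modulo $2u$, and no other terms.
\end{prop}

\begin{prop}[\cite{CL,Ar}]\label{prop:cl}
The coset $K=(L(0)\otimes\cS)^{\slt[t]}$ is the simple principal $\mathcal{W}$-algebra of $\mathfrak{sp}_{2n}$ at the level $\ell$ with $\ell+n+1=(n+2)/(2n+3)$.
It is strongly rational and has $(n+1)^2$ irreducible modules.
\end{prop}

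The isomorphism is proved in \cite{CL}.
By \cite{Ar}, the irreducible modules correspond to pairs of a dominant weight of level $1$ and a dominant coweight of level $3$, modulo the diagram automorphism.
There are $n+1$ such weights and $2n+2$ such coweights, and the automorphism acts freely on the coweights.
This gives the number $(n+1)^2$.

\subsection{Modular invariance}

We need the following two lemmas, which are proved in section 3.

\begin{lem}\label{lem:key}
For $0\leq j,r\leq n$,
\[
\tr_{L(j)^{(r)}}x^{h_0}q^{L_0}=x^r\,[z^r]\,R_j(z)\Pi(z,x).
\]
\end{lem}

Let $L^1(0)$ and $L^1(1)$ denote the two modules of level one.

\begin{lem}\label{lem:levelone}
\begin{enumerate}
\item For $d\in\Z_+$, the subspace of $L^1(0)^e\oplus L^1(1)^e$ on which $h_0=d$ has graded dimension $q^{d^2/4}/(q)_d$.
\item Let $c_1,\ldots,c_n\in\{0,1\}$ have sum $j$.
Let $\pi:\bigotimes_aL^1(c_a)\to L(j)$ be the projection onto the submodule generated by the product of the highest weight vectors.
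Then $\pi\bigl(\bigotimes_aL^1(c_a)^e\bigr)=L(j)^e$.
\end{enumerate}
\end{lem}

\begin{cor}\label{cor:lowest}
The eigenvalues of $h_0$ on $L(j)^{(r)}$ are at least $r$.
The lowest conformal weight of $L(j)^{(r)}$ is $\Delta_j+\max(0,r-j)$, and it has multiplicity one.
\end{cor}

\begin{proof}
The first claim is clear from Lemma \ref{lem:key}.
The second follows from $R_j(z)=q^{\Delta_j}\bigl(z^j-z^{-j-2}+O(q^{n+1-j})\bigr)$ and $[z^s]\Pi(z,1)=q^{\max(0,s)}(1+O(q))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (1)]
Set $x=1$ in Lemma \ref{lem:key} and sum over the $\aslt$-summands of $M$.
We obtain
\begin{equation}\label{eq:coefficient}
\tr_{M^{(r)}}q^{L_0}=[z^r]\,D(z)\Pi(z,1)\tr_Mz^{h_0}q^{L_0}.
\end{equation}
Since $M$ is integrable, $Z_M$ is even and $1$-periodic in $\zeta$, and $Z_M(\tau,\zeta+\tau)=q^{-n}z^{-2n}Z_M(\tau,\zeta)$.
Hence $QZ_M$ is even and satisfies (\ref{eq:elliptic}), so it is a combination of the $\Theta_r$.
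Comparing the coefficients of $z^{r+1/2}$ by means of (\ref{eq:quintuple}) and (\ref{eq:coefficient}), we find
\begin{equation}\label{eq:thetadec}
Q(\tau,\zeta)Z_M(\tau,\zeta)=\sum_{r=0}^nb_r^M(\tau)\Theta_r(\tau,\zeta).
\end{equation}
In particular, $b_r^M$ is holomorphic.
At $\zeta=0$, eq.\ (\ref{eq:thetadec}) is the formula for $\ch_M$.

Apply (\ref{eq:thetaS}) and Proposition \ref{prop:jacobi} to (\ref{eq:thetadec}).
The automorphy factors agree because $u=2n+3$.
Since the $\Theta_r$ are linearly independent and $S^2=1$, we get
\begin{equation}\label{eq:bS}
b_r^M(-1/\tau)=\sum_{M',s}S^V_{MM'}S_{rs}\,b_s^{M'}(\tau).
\end{equation}
The law for $\tau\mapsto\tau+1$ is clear from the definition of $b_r^M$.
\end{proof}

\subsection{The vertex operator algebra $W$}

The diagonal currents have level $n-1/2$, so their Segal--Sugawara vector has central charge $3-12/u$.
Thus $W$ has central charge $c_W=c-4+12/u$.

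For $0\leq r\leq n$, let $W_r(M)\subset M\otimes\cS^R$ be the space of highest weight vectors of weight $r-1/2$ for the diagonal action of $\aslt$.
Since $W$ commutes with this action, $W_r(M)$ is a Ramond module of $W$.

\begin{proof}[Proof of Theorem \ref{thm:general} (2)]
In Proposition \ref{prop:kw}, the only integer $s$ with $-n-1\leq s\leq n$ which occurs for the highest weight $r-1/2$ is $s=r$.
Therefore the graded dimension of $W_r(M)$, for the total weight, is the coefficient of $z^{r-1/2}$ in $D(z)\tr_{M\otimes\cS^R}z^{h_0}q^{L_0}$.
By (\ref{eq:ramond}) and (\ref{eq:coefficient}), this is $q^{-1/8}\tr_{M^{(r)}}q^{L_0}$.
The Segal--Sugawara weight of the highest weight $r-1/2$ is $((2r+1)^2-4)/8u$, and
\[
-\frac18-\frac{(2r+1)^2-4}{8u}-\frac{c_W}{24}=-\frac{c}{24}-a_r.
\]
Hence $\ch_{W_r(M)}=b_r^M$.

Let $0\neq w\in W$.
As $V\otimes\cS$ is simple, the vacuum is a sum of vectors $v_{(m)}w$ with $v\in V\otimes\cS$.
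By skew-symmetry, if $v$ lies in an $\aslt$-isotypic component, then $v_{(m)}w$ lies in the same component.
The component of the vacuum module is $L_{n-1/2}(\slt)\otimes W$.
Projecting onto it, and then onto $|0\rangle\otimes W$, we see that $w$ generates the unit ideal of $W$.
So $W$ is simple.
If $w\in W^0$, only $v\in W^0$ contribute to the vacuum, so $W^0$ is simple too.

Let $C$ be the commutant of $L_n(\slt)$ in $V$.
Then $W^0$ is a simple conformal extension of $K\otimes C$ of CFT-type.
The last claim follows from Propositions \ref{prop:cl} and \ref{prop:extension}.
\end{proof}

Put $B_{j,r}=W_r(L(j))$ and $K_j=(L(j)\otimes\cS)^{\slt[t]}$.
Since $K$ has integral weights, these are ordinary $K$-modules.
The diagram automorphism of $\aslt$ takes $L(j)\otimes\cS$ to $L(n-j)\otimes\cS^R$, and the highest weight $0$ to $n-1/2$.
Since $B_{n-j,n}\neq0$, we have $K_j\neq0$.

\begin{lem}\label{lem:kmodules}
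Let $n=1,2$ or $4$.
Then the $B_{j,r}$ $(0\leq j,r\leq n)$ are the inequivalent irreducible $K$-modules.
The module $B_{0,0}$ has strictly smaller lowest weight than the others, and its lowest weight space is one-dimensional.
\end{lem}

\begin{proof}
By Corollary \ref{cor:lowest}, the leading exponent of $\ch_{B_{j,r}}$ is a constant plus
\[
\epsilon_{j,r}=\Delta_j+\max(0,r-j)-\frac{r(r+1)}{2u},
\]
and the leading coefficient is $1$.
Since $0<\Delta_{s+1}-\Delta_s<1$ for $0\leq s<n$, we have $\Delta_j+\max(0,r-j)\geq\Delta_r$.
Also $\Delta_r>r(r+1)/2u$ for $1\leq r\leq n$.
Thus $\epsilon_{j,r}>0=\epsilon_{0,0}$ for $(j,r)\neq(0,0)$.

We show that the $(n+1)^2$ characters are linearly independent.
Suppose that $\epsilon_{j,r}=\epsilon_{j',r'}$ for two different pairs.
As $u$ is a prime not dividing $4\kappa$, we get $r=r'$ and $\Delta_j-\Delta_{j'}\in\Z$.
For $n=1,2,4$, the $\Delta_j$ are
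\begin{equation}\label{eq:deltas}
0,\tfrac14;\qquad 0,\tfrac3{16},\tfrac12;\qquad 0,\tfrac18,\tfrac13,\tfrac58,1.
\end{equation}
So $n=4$, $\{j,j'\}=\{0,4\}$ and $r=1$.
In this case Lemma \ref{lem:key} gives
\[
\tr_{L(0)^{(1)}}q^{L_0}=q+2q^2+\cdots,\qquad \tr_{L(4)^{(1)}}q^{L_0}=q+q^2+\cdots.
\]
No other pair has an exponent in the same class modulo $\Z$.
This proves the independence.

By Proposition \ref{prop:cl}, it follows that every irreducible $K$-module occurs in some $B_{j,r}$.
Hence $K$ satisfies the hypothesis of Lemma \ref{lem:asymptotic}, and we have positive numbers $\mathbf{d}(X)$ with $\sum_X\mathbf{d}(X)^2=1$, where $X$ runs over the irreducible $K$-modules.
Apply (\ref{eq:bS}) to the VOA $L(0)$, whose $S$-matrix we denote by $S'$.
It gives $\mathbf{d}(B_{j,r})=S'_{j0}S_{r0}$, so $\sum_{j,r}\mathbf{d}(B_{j,r})^2=1$ as well.
Since $\mathbf{d}$ is additive and positive, and every $X$ occurs, the two sums can be equal only if the $B_{j,r}$ are irreducible and inequivalent.
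\end{proof}

\subsection{The level one affine VOA of type $E_8$}

Let $\alpha_1,\ldots,\alpha_8$ be orthogonal vectors of norm $2$, and set
\[
\lambda_a=\tfrac12(\alpha_a-\alpha_{a+4}+\alpha_5+\alpha_6+\alpha_7+\alpha_8)\qquad(1\leq a\leq4).
\]
The roots $\lambda_1,\ldots,\lambda_4,\alpha_5,\ldots,\alpha_8$ form a basis of the $E_8$ lattice $\Lambda$, and $(\lambda_a|\alpha_b)=\delta_{ab}$ for $a,b\leq4$.
This is the construction of $\Lambda$ from the extended Hamming code $H$, and
\begin{equation}\label{eq:hamming}
V=V_\Lambda=\bigoplus_{(c_a)\in H}L^1(c_1)\otimes\cdots\otimes L^1(c_8).
\end{equation}
The first four coordinates of a codeword can be chosen arbitrarily.

For $n=1,2,4$, take $e=e^{\alpha_1}+\cdots+e^{\alpha_n}$ and $h=\alpha_1+\cdots+\alpha_n$.
Since $\alpha_1,\ldots,\alpha_n$ span a primitive sublattice, $e$ has type $nA_1$.
As a module over $\slt\oplus\g^\natural$, the Lie algebra $\g$ decomposes as follows (see e.g.\ \cite{LT}), where modules are labelled by their dimensions:
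\begin{equation}\label{eq:table}
\begin{array}{ll}
n=1:&(3,1)+(1,133)+(2,56),\\
n=2:&(3,1)+(1,78)+(2,64)+(3,13),\\
n=4:&(3,1)+(1,36)+(2,48)+(3,27)+(4,8).
\end{array}
\end{equation}
The subalgebra $\g^\natural$ has level one.
Put $C=L_1(\g^\natural)$.
The central charges of $L(0)$ and $C$ add up to $8$, so
\[
V=\bigoplus_{j=0}^nL(j)\otimes C_j
\]
with ordinary $C$-modules $C_j$.
They are non-zero by (\ref{eq:hamming}).

\begin{lem}\label{lem:branching}
The $C_j$ are irreducible and inequivalent, and $C_0=C$.
\end{lem}

\begin{proof}
For $n=1,2,4$, the lowest weights of the irreducible $C$-modules are
\[
0,\tfrac34;\qquad 0,\tfrac12,\tfrac{13}{16};\qquad 0,\tfrac38,\tfrac23,\tfrac78,1.
\]
By (\ref{eq:deltas}), the irreducible $L(0)\otimes C$-modules of integral weight have lowest weight at most $1$, with one exception.
Their multiplicities in $V$ can therefore be read from (\ref{eq:table}).
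The exception is the product of the two non-trivial simple currents for $n=4$.
It occurs at most once by Proposition \ref{prop:extension}, and it occurs because $C_4\neq0$.
\end{proof}

We recall the Hecke operators of \cite{HW}.
Let $N$ be the order of $\rho(T)$, so that $\rho$ factors through $SL_2(\Z/N)$.
For $k$ prime to $N$, let $\bar k$ be its inverse modulo $N$ and $\sigma_k=\mathrm{diag}(\bar k,k)$.
For a square-free $p$ prime to $N$,
\begin{equation}\label{eq:hecke}
(T_p\chi)(\tau)=\sum_{kl=p}\ \sum_{m=0}^{l-1}\rho(\sigma_k)\,\chi\Bigl(\frac{k\tau+mN}{l}\Bigr).
\end{equation}
By \cite{HW}, this vector transforms by $\rho(T)^{\bar p}$ under $\tau\mapsto\tau+1$, and by $\rho(\sigma_p)S$ under $\tau\mapsto-1/\tau$.

\begin{proof}[Proof of Theorem \ref{thm:e8} (1)]
Write $b=(b_r^V)_r$.
In the three cases, $N=3(p+1)=60,42,33$, $a_0=-1/N$ and $\bar p=p$.
Since $u\mid p+1$, the matrix $\rho(T)^{p+1}$ is the scalar $\exp(-2\pi\ii/3)$.

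We have $SL_2(\Z/N)=SL_2(\Z/3)\times SL_2(\Z/(p+1))$.
The first factor is the normal closure of $T^{p+1}$.
It therefore acts by a character of order $3$, which is trivial on $-1$.
Since $\sigma_p=(1,-1)$ and $\rho(-1)=1$, we get $\rho(\sigma_p)=1$.
So $T_p\chi$ transforms by the matrices $\exp(-2\pi\ii/3)\rho(T)^{-1}$ and $S$.
By Theorem \ref{thm:general}, so does $b$.

We compare the terms with non-positive exponents.
In $\chi$, the only such term is $q^{-1/N}$ in $\chi_0$.
It survives the sum over $m$ in (\ref{eq:hecke}) only for $l=1$.
Hence the only such term in $T_p\chi$ is $q^{-p/N}$ in the component $0$.

On the other hand, $b_0^V=q^{-p/N}(1+O(q))$.
For $r\geq1$, Corollary \ref{cor:lowest} shows that $V^{(r)}$ has no vector of weight $0$.
So the exponents of $b_r^V$ are at least $2/3-a_r$, which is positive unless $n=r=4$.
For $n=r=4$, the eigenvalues of $h$ on $\g$ are at most $3$ by (\ref{eq:table}), so $V^{(4)}$ has no vector of weight $1$ either.
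The exponents are then at least $5/3-a_4=26/33$.

Thus $\|b-T_p\chi\|^2$ is an $SL_2(\Z)$-invariant subharmonic function which tends to $0$ at the cusp.
It vanishes by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e8} (2)]
If $[e,v]=0$ with $v\in\g$, then $2(e|v)=(h|[e,v])=0$.
So the weight one space of $V^e$ is $\g^e$.
Let $E\subset V^e$ be the vertex subalgebra which it generates.

We first show that $E$ contains the space
\[
E'=\bigoplus_{(c_a)\in H}\ \bigotimes_{a\leq n}L^1(c_a)^e\otimes\bigotimes_{a>n}L^1(c_a).
\]
Let $\Lambda'$ be the orthogonal complement of $\alpha_1,\ldots,\alpha_n$ in $\Lambda$.
It is spanned by the roots $\lambda_a$ $(n<a\leq4)$ and $\alpha_5,\ldots,\alpha_8$, so $V_{\Lambda'}\subset E$.
Also $e^{\lambda_1},\ldots,e^{\lambda_n}\in\g^e$.

For a root $\alpha$ and $d\in\Z_+$, let $P_d(\alpha)$ be the span of the coefficients of
\[
\exp\Bigl(\sum_{m>0}\frac{\alpha(-m)}{2m}(z_1^m+\cdots+z_d^m)\Bigr)e^{d\alpha/2}.
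\]
Its graded dual is the space of symmetric polynomials in $d$ variables, so its graded dimension is $q^{d^2/4}/(q)_d$.
The field $e^\alpha(z)$ has no pole on it.
By Lemma \ref{lem:levelone} (1), $P_d(\alpha)$ is the whole part of $L^1(0)^e\oplus L^1(1)^e$ with $h_0=d$.

Let $d_1,\ldots,d_n\in\Z_+$ and $\lambda=\sum d_a\lambda_a$.
The coefficients of $\prod_{a\leq n}\prod_{s\leq d_a}Y(e^{\lambda_a},z_{a,s})|0\rangle$ lie in $E$.
This series is a non-zero polynomial times an exponential of creation operators applied to $e^\lambda$.
Dividing by the polynomial does not change the span of the coefficients.
The part of the exponential along $\Lambda'$ can be removed by modes of $V_{\Lambda'}$.
Hence $E$ contains $\bigotimes_aP_{d_a}(\alpha_a)\otimes V_{\Lambda'+\lambda'}$, where $\lambda'$ is the projection of $\lambda$ to $\mathbb{Q}\Lambda'$.
The sum of these spaces is $E'$.

Next, $E$ is a $C$-submodule of $V^e=\bigoplus_jL(j)^e\otimes C_j$.
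By Lemma \ref{lem:branching}, $E=\bigoplus_jE_j\otimes C_j$ with $E_j\subset L(j)^e$.
So every $\aslt$-homomorphism $V\to L(j)$ maps $E$ into $E_j$.
Choose a codeword with $c_1+\cdots+c_n=j$.
Project onto its summand in (\ref{eq:hamming}), apply a non-zero linear functional to the last $8-n$ factors, and then apply the map $\pi$ of Lemma \ref{lem:levelone} (2).
The composite maps $E'$ onto $L(j)^e$.
Thus $E_j=L(j)^e$ and $E=V^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e8} (3)]
Put $U=K\otimes C$.
As $U$-modules,
\[
W=\bigoplus_jK_j\otimes C_j,\qquad W_r(V)=\bigoplus_jB_{j,r}\otimes C_j.
\]
Since $W$ has $h_0$-weight zero, $W^0$ and $W^1$ are the sums over even and odd $j$.
Let $X_r^0$ and $X_r^1$ be the corresponding parts of $W_r(V)$.
By Theorem \ref{thm:general}, $W^0$ is strongly rational.
By Lemma \ref{lem:sce}, $W$ is $C_2$-cofinite and $W^1$ is a simple current.

Take non-zero vectors $k\in K_j$, $y\in C_j$ and $v\in B_{0,r}$.
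By skew-symmetry in $V$,
\[
Y(k\otimes y,z)(v\otimes|0\rangle)=\mathcal{Y}(k,z)v\otimes\exp(zL_{-1})y,
\]
where the series $\mathcal{Y}(k,z)v$ has coefficients in $B_{j,r}$.
The left side is non-zero, because $V\otimes\cS^R$ is an irreducible twisted module of the simple vertex algebra $V\otimes\cS$.
Its lowest coefficient is $v'\otimes y$ with $v'\neq0$.
By Lemma \ref{lem:kmodules}, $v'$ generates $B_{j,r}$.
It follows that $B_{0,r}\otimes C$ generates $X_r^0$ over $W^0$, and that $X_r^1=W^1\cdot X_r^0$.

The $W^0$-module $X_r^0$ is completely reducible.
It is generated by an irreducible $U$-module which occurs in it only once.
Hence it is irreducible, and so is $X_r^1\cong W^1\boxtimes X_r^0$.
By Lemma \ref{lem:kmodules}, these $2n+2$ modules are inequivalent.
They are odd in the sense of Lemma \ref{lem:sce}.

We show that there are no other odd irreducible modules.
By Lemma \ref{lem:kmodules}, $U$ satisfies the hypothesis of Lemma \ref{lem:asymptotic}, and its smallest exponent is that of $b_0^V$.
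By (\ref{eq:bS}), $\mathbf{d}(W_r(V))=S_{r0}$.
On $W^0$-modules, $\mathbf{d}$ is proportional to the Frobenius--Perron dimension by Proposition \ref{prop:extension}.
So $\mathbf{d}(X_r^0)=\mathbf{d}(X_r^1)=S_{r0}/2$, and
\[
\sum_{r=0}^n\bigl(\mathbf{d}(X_r^0)^2+\mathbf{d}(X_r^1)^2\bigr)=\frac12.
\]
By Lemma \ref{lem:asymptotic} and Proposition \ref{prop:extension}, the sum of $\mathbf{d}(X)^2$ over all irreducible $W^0$-modules is $1$.
By Lemma \ref{lem:sce}, the odd ones contribute exactly $1/2$.
Hence the list is complete.

In particular, $W^1$ fixes no odd irreducible module.
It fixes no even one, because it shifts their weights by $1/2$ modulo $\Z$.
The theorem now follows from Lemma \ref{lem:sce} (3).
\end{proof}

\section{Proof of Lemmas \ref{lem:key} and \ref{lem:levelone}}

\subsection{Semi-infinite monomials}

Fix $j$.
Put $\bar\mu_m=n-j$ for odd $m$ and $\bar\mu_m=j$ for even $m$.
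Let $w_0$ be a highest weight vector of $L(j)$.
For $t\geq1$, let $w_t$ be the extremal vector proportional to $e_{-t}^{\bar\mu_t}w_{t-1}$, normalized by $f_t^{\bar\mu_t}w_t=w_{t-1}$.
Then $f_mw_t=0$ for $m>t$, and $f_t^{\bar\mu_t+1}w_t=0$.

A {\it path} of type $j$ is a sequence $\mu=(\mu_m)_{m\in\Z}$ in $\Z_+$ with $\mu_m=0$ for $m\ll0$ and $\mu_m=\bar\mu_m$ for $m\gg0$.
It defines the vector
\[
|\mu\rangle=\prod_{m\leq t}f_m^{\mu_m}\,w_t,
\]
where $t\geq0$ is any integer such that $\mu_m=\bar\mu_m$ for $m>t$.
The path is {\it admissible} if $\mu_m+\mu_{m+1}\leq n$ for all $m$.

\begin{prop}[\cite{SF,P}]\label{prop:basis}
The vectors $|\mu\rangle$ with $\mu$ admissible form a basis of $L(j)$.
\end{prop}

Write $\nu\succ\mu$ if $\nu_m>\mu_m$ at the smallest $m$ where the two paths differ.

\begin{lem}\label{lem:straighten}
If $\mu$ is not admissible, then $|\mu\rangle$ is a linear combination of basis vectors $|\nu\rangle$ with $\nu\succ\mu$.
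\end{lem}

\begin{proof}
Write $|\mu\rangle$ as a monomial applied to $w_t$.
If $\mu_t>\bar\mu_t$, the vector is zero.
Otherwise the monomial has a factor $f_m^sf_{m+1}^{n+1-s}$ with $1\leq s\leq n+1$.
This factor occurs in one coefficient of the relation $f(z)^{n+1}=0$.
Every other monomial in that coefficient contains either some $f_{m'}$ with $m'<m$, or $f_m^{s+1}$.
So $|\mu\rangle$ is a combination of larger monomials applied to $w_t$.
There are finitely many monomials in the $f_m$ $(m\leq t)$ with given degree and given sum of indices, so the process ends.
\end{proof}

For $0\leq r\leq n$, let
\[
I_r=\sum_{m\leq0}f_mL(j)+f_1^{\,n+1-r}L(j).
\]
This space is spanned by the $|\mu\rangle$ such that $\mu_m>0$ for some $m\leq0$, or $\mu_1>n-r$.
This property passes from $\mu$ to every $\nu\succ\mu$.
By Lemma \ref{lem:straighten}, $L(j)/I_r$ therefore has a basis indexed by the admissible paths with
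\begin{equation}\label{eq:paths}
\mu_m=0\quad(m\leq0),\qquad \mu_1\leq n-r.
\end{equation}
For the contravariant form, $e_m$ is adjoint to $f_{-m}$, so $L(j)^{(r)}$ is the orthogonal complement of $I_r$.
Hence
\[
F_r^j(x):=\tr_{L(j)^{(r)}}x^{h_0}q^{L_0}=\sum_\mu x^{d(\mu)}q^{\Delta(\mu)},
\]
where $\mu$ runs over the admissible paths satisfying (\ref{eq:paths}), and
\[
d(\mu)=j-2\sum_{m\geq1}(\mu_m-\bar\mu_m),\qquad
\Delta(\mu)=\Delta_j-\sum_{m\geq1}m(\mu_m-\bar\mu_m).
\]

\subsection{Proof of Lemma \ref{lem:key}}

For a power series $F(x)$, write $F[d]$ for the coefficient of $x^d$.
We show that the $F_r^j$ $(0\leq j\leq n$, $0\leq r\leq n+1)$ satisfy
\begin{gather}
F_r^j[d]-F_{r+1}^j[d]=q^{d/2-n/4}F_{n-r}^{n-j}[d+n-2r]\quad(r\leq n),\qquad F_{n+1}^j=0,\label{eq:rec}\\
F_r^j[d]=0\quad(d<j),\qquad F_j^j[j]=q^{\Delta_j}.\label{eq:init}
\end{gather}
We then show that the right side of the lemma satisfies the same equations, and that they have only one solution.

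\subsubsection{The left side}
The difference $F_r^j-F_{r+1}^j$ counts the paths with $\mu_1=n-r$.
Deleting $\mu_1$ and shifting the indices by one gives an arbitrary admissible path $\mu'$ of type $n-j$, supported on $m\geq1$, with $\mu'_1\leq r$.
Since $\Delta_{n-j}-\Delta_j=(n-2j)/4$, we have
\[
d(\mu')=d(\mu)+n-2r,\qquad \Delta(\mu')=\Delta(\mu)+n/4-d(\mu)/2.
\]
This is (\ref{eq:rec}).

Grouping the terms of $\sum_{m\geq1}(\mu_m-\bar\mu_m)$ in the pairs $(1,2),(3,4),\ldots$ shows that $d(\mu)\geq j$.
Equality forces $\mu_{2m-1}+\mu_{2m}=n$ for all $m\geq1$.
If moreover $\mu_1\leq n-j$, the pairs $(2,3),(4,5),\ldots$ give $\mu_1=n-j$ and $\mu_{2m}+\mu_{2m+1}=n$.
So $\mu_m=\bar\mu_m$ for all $m\geq1$.
This is (\ref{eq:init}).

\subsubsection{The right side}
Put $g_r^j(x)=[z^r]R_j(z)\Pi(z,x)$ and $G_r^j(x)=x^rg_r^j(x)$.
Replacing $k$ by $\kappa-k$ and by $2\kappa-k$ in (\ref{eq:wk}) gives
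\begin{align*}
R_{n-j}(q^{-1/2}z^{-1})&=q^{-n/4}z^{-n}R_j(z),\\
R_j(q^{-1}z^{-1})&=-(qz^2)^{-n-1}R_j(z).
\end{align*}
From the product formula for $\Pi$,
\[
\Pi(q^{-1/2}z^{-1},q^{1/2}x)=(1-x/z)\Pi(z,x),\qquad \Pi(q^{-1}z^{-1},x)=\Pi(z,x).
\]
Each coefficient of $x$ in $\Pi$ is a Laurent polynomial in $z$, so these substitutions preserve constant terms.

Substituting $z\mapsto q^{-1/2}z^{-1}$ in $z^{r-n}R_{n-j}(z)\Pi(z,q^{1/2}x)$, we get
\[
g_{n-r}^{n-j}(q^{1/2}x)=q^{n/4-r/2}\bigl(g_r^j(x)-xg_{r+1}^j(x)\bigr).
\]
Equivalently,
\[
G_r^j(x)-G_{r+1}^j(x)=q^{-n/4}(q^{1/2}x)^{2r-n}G_{n-r}^{n-j}(q^{1/2}x).
\]
The substitution $z\mapsto q^{-1}z^{-1}$ changes the sign of $z^{-n-1}R_j(z)\Pi(z,x)$, so $G_{n+1}^j=0$.
Thus $G$ satisfies (\ref{eq:rec}).

A term $z^s$ of $R_j$ contributes to $G_r^j[d]$ only if $d\geq r+|r-s|\geq|s|$.
All terms have $|s|\geq j$, with equality only for $q^{\Delta_j}z^j$.
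Thus $G$ satisfies (\ref{eq:init}).

\subsubsection{Uniqueness}
Put $\Phi=F-G$.
Suppose that $\Phi_r^j[d]\neq0$.
For this $j$, take $d$ minimal and then $r$ maximal.
Put $d'=d+n-2r$.
By (\ref{eq:rec}),
\[
\Phi_r^j[d]=q^{d/2-n/4}\Phi_{n-r}^{n-j}[d'].
\]
Both sides are non-zero, so $d\geq j$ and $d'\geq n-j$.
Summing (\ref{eq:rec}) for the type $n-j$, and using the minimality of $d$, we get
\[
\Phi_{n-r}^{n-j}[d']=q^{d'/2-n/4}\sum_{s=0}^{r}\Phi_{r-s}^j[d-2s]=q^{d'/2-n/4}\Phi_r^j[d].
\]
Hence $q^{(d+d'-n)/2}=1$, that is, $d=r$ and $d'=n-d$.
The two inequalities then give $d=r=j$.
But $\Phi_j^j[j]=0$ by (\ref{eq:init}), a contradiction.
This proves Lemma \ref{lem:key}.

\subsection{Proof of Lemma \ref{lem:levelone}}

(1) Let $n=1$ and $F_r=F_r^0+F_r^1$.
By (\ref{eq:rec}),
\[
F_1[d]=q^{d/2-1/4}F_0[d-1],\qquad F_0[d]-F_1[d]=q^{d/2-1/4}F_1[d+1]=q^dF_0[d].
\]
So $(1-q^d)F_0[d]=q^{d/2-1/4}F_0[d-1]$.
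Since $F_0[0]=1$, the claim follows.

(2) Put $\overline{M}=M/\sum_{m\leq0}f_mM$.
The adjoint of $\pi$ is the inclusion of $L(j)$ in $\bigotimes_aL^1(c_a)$.
So it suffices to show that the induced map $\overline{L(j)}\to\bigotimes_a\overline{L^1(c_a)}$ is injective.

The inclusion takes $w_t$ to a non-zero multiple of the product of the corresponding extremal vectors of level one.
Let $\mu$ be an admissible path supported on $m\geq1$, with $\mu_m=\bar\mu_m$ for $m>t$, where $t\geq1$.
Up to a non-zero scalar, the image of $|\mu\rangle$ is a sum of vectors $\bigotimes_a|\mu^a\rangle$ with positive coefficients.
The sum is over all decompositions $\mu=\sum_a\mu^a$ into level one paths with $\mu^a_m=\bar\mu^a_m$ for $m>t$.
By Lemma \ref{lem:straighten}, a term in which some $\mu^a$ is not admissible expands in products of basis vectors whose paths have sum $\succ\mu$.
By triangularity, it remains to find one decomposition in which all $\mu^a$ are admissible.

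List the integers $m\leq t$ in decreasing order, each $\mu_m$ times.
Deal them cyclically to the $n$ factors, starting with the $\bar\mu_t$ factors for which $\bar\mu_t^a=1$.
Since $\mu$ is admissible, two entries $n$ places apart differ by at least $2$.
Since $\mu_t\leq\bar\mu_t$, the entries equal to $t$ go to factors with $\bar\mu^a_{t+1}=0$.
So all the resulting paths are admissible.
This proves Lemma \ref{lem:levelone}.

\section{Remarks}

\begin{rem}
For $n=1$, the VOA $K$ is the minimal model $L(-3/5,0)$, and
\[
W=L(-3/5,0)\otimes L_1(E_7)\ \oplus\ L(-3/5,3/4)\otimes C_1.
\]
This is $\mathcal{W}_{-5}(E_8,f_\theta)$ by \cite{Kaw2}.
Theorem \ref{thm:e8} (2) identifies $V^e$ with the algebra $V_{E_{7+1/2}}$ of \cite{Kaw1}.
\end{rem}

\begin{rem}
For $n=2$, the Lie algebra $\g^e$ is the semidirect product of $\mathfrak{so}_{13}$ and a two-step nilpotent ideal of dimension $64+14$.
The characters are
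\[
b_0^V=q^{-13/42}(1+156q+\cdots),\quad b_1^V=78q^{23/42}+\cdots,\quad b_2^V=13q^{11/42}+\cdots.
\]
The point $X_1$ has Vogel parameters $(-2,8,14)$, dimension $156$ and dual Coxeter number $20$, so its central charge at level one is $156/21=52/7$.
Thus the centralizer of $2A_1$ in $E_8$ plays the role of $X_1$ at level one.
We prove nothing about higher levels.
\end{rem}

\begin{rem}\label{rem:nogo}
None of the three vectors $T_p\chi$ is the list of irreducible characters of a strongly rational VOA.
Indeed, by Corollary \ref{cor:lowest} and Lemma \ref{lem:branching}, the leading coefficients are
\[
(1,57),\qquad(1,78,13),\qquad(1,84,35,8,50).
\]
So $b_0^V$ would be the vacuum character.
By Lemma \ref{lem:asymptotic}, the module with character $b_r^V$ would have Frobenius--Perron dimension
\[
\frac{S_{r0}}{S_{00}}=\frac{\sin(\pi(n+1-r)/u)}{\sin(\pi(n+1)/u)}.
\]
For $r\geq1$ this is less than $1$, which is impossible.
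\end{rem}

\begin{rem}
Theorem \ref{thm:general} (1) needs no assumption on the commutant of $L_n(\slt)$.
For example, every non-zero nilpotent orbit of $E_8$ gives an identity $j(\tau)^{1/3}=\sum_r\chi_rb_r$, where $n$ is the Dynkin index and $b_0=q^{-(8-\tilde c)/24}(1+(\dim\g^e)q+\cdots)$.
We have classified the Ramond modules only in the three cases of Theorem \ref{thm:e8}.
\end{rem}

\section{Appendix A. Extensions of strongly rational vertex operator algebras}

Let $U$ be a strongly rational VOA.
Its irreducible characters transform under $\tau\mapsto-1/\tau$ by a unitary matrix $S^U$ \cite{Zhu,DLN}.
Its modules form a modular tensor category.
For each irreducible module $Y$, we have $S^U_{UY}\neq0$, and $X\mapsto S^U_{XY}/S^U_{UY}$ is a character of the fusion ring \cite{H}.
We write $\FP_U$ for the Frobenius--Perron dimension.

\begin{lem}\label{lem:asymptotic}
Suppose that exactly one irreducible $U$-module $O$ has the smallest lowest weight, and that $\ch_O=q^{-\delta}(1+\cdots)$.
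Then
\[
\mathbf{d}(X)=\lim_{t\to+0}\exp(-2\pi\delta/t)\ch_X(\ii t)
\]
is a positive constant multiple of $\FP_U(X)$, and $\sum_X\mathbf{d}(X)^2=1$, where $X$ runs over the irreducible modules.
\end{lem}

\begin{proof}
For irreducible $X$, the $S$-transformation gives $\mathbf{d}(X)=S^U_{XO}$, and this limit is non-negative.
The only character of a fusion ring with non-negative values is $\FP$.
The last claim is the unitarity of $S^U$.
\end{proof}

\begin{prop}[\cite{CMSY,CKM,DMNO}]\label{prop:extension}
Let $A$ be a simple $\Z_+$-graded VOA of CFT-type which contains $U$ with the same conformal vector.
Then $A$ is strongly rational.
It is a connected \'etale algebra in the category of $U$-modules, and its modules are the local modules of this algebra.
In particular:
\begin{enumerate}
\item $\FP_U(X)=\FP_U(A)\FP_A(X)$ for every $A$-module $X$;
\item the sum of $\FP_U(X)^2$ over the irreducible $A$-modules equals the same sum over the irreducible $U$-modules;
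\item a simple current $J$ of $U$ occurs in $A$ at most once.
\end{enumerate}
\end{prop}

Here (1) and (2) are the dimension formulas of \cite{DMNO}.
For (3), note that $\mathrm{Hom}_U(J,A)=\mathrm{Hom}_A(A\boxtimes J,A)$ and that $A\boxtimes J$ is simple.

\begin{lem}\label{lem:sce}
Let $W=W^0\oplus W^1$ be a simple $\frac12\Z_+$-graded VOA with $W^0$ strongly rational and $W^1\neq0$.
\begin{enumerate}
\item $W$ is $C_2$-cofinite, and $W^1$ is a simple current of order two.
\item Call an irreducible $W^0$-module even or odd according as its monodromy with $W^1$ is $1$ or $-1$.
The irreducible $W^0$-submodules of untwisted $W$-modules are even, and those of Ramond modules are odd.
If odd modules exist, they contribute one half of $\sum_X\FP_{W^0}(X)^2$.
\item Suppose that $W^1\boxtimes X\not\cong X$ for all irreducible $X$.
Then $W$ is $\Z_2$-rational.
Each irreducible untwisted or Ramond module has the form $X\oplus(W^1\boxtimes X)$, and it is determined by $X$.
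\end{enumerate}
\end{lem}

\begin{proof}
This is the standard theory of simple current extensions (cf.\ \cite{Kaw2}).

(1) The module $W^1$ is a simple current by \cite[Theorem 3.1]{CKLR}, and it is $C_2$-cofinite by \cite{ABD}.

(2) The fields of $W^1$ have integral powers of $z$ on untwisted modules, and powers in $\frac12+\Z$ on Ramond modules.
Monodromy with $W^1$ defines a grading of the fusion ring, and the components of a faithful grading have equal Frobenius--Perron dimension.

(3) Every weak $W^0$-module is a direct sum of irreducibles \cite{ABD}.
Let $X$ be an irreducible $W^0$-submodule of an untwisted or Ramond module.
Then $W^1\cdot X$ is a non-zero quotient of $W^1\boxtimes X$.
So $X$ generates $X\oplus(W^1\boxtimes X)$.
The two summands are inequivalent and each generates the other, so this $W$-module is irreducible.
This gives complete reducibility.
The action of $W^1$ consists of two intertwining operators, each unique up to a scalar.
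Associativity fixes the product of the two scalars, and rescaling one summand removes the remaining freedom.
\end{proof}

\end{document}
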